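\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand*{\f}[1]{\mathfrak{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{es}[thm]{Example}

\title[Levi-type decompositions in any solvability step]{Levi-type decompositions for complex structures on solvable Lie algebras of any step}
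\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a solvable Lie algebra of arbitrary step with a complex structure $J$ splits holomorphically over its $J$-solvable radical, provided that its weights satisfy three non-resonance conditions, none of which can be omitted. This extends the decomposition found by Fusi and Gentili in step two. In that case we also replace their spectral hypothesis by a necessary and sufficient condition for the existence of a $J$-perfect Levi subalgebra. As an application, we show that every completely solvable SKT Lie algebra has nilpotent $J$-solvable radical, and we give a splitting criterion for such Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Levi and Malcev, a real Lie algebra splits over its solvable radical, and any two splittings are conjugate. When the Lie algebra carries a complex structure $J$, neither factor needs to be $J$-invariant. Fusi and Gentili \cite{FG} recently set up a version of the theory which takes $J$ into account, and proved a splitting theorem for $2$-step solvable Lie algebras. In this paper we remove the restriction on the solvability step and, in step two, we determine the exact hypothesis.

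We use the terminology of \cite{FG}. Set $\g^{[0]}:=\g$ and $\g^{[j+1]}:=(\g^{[j]})'+J(\g^{[j]})'$, where a prime denotes the derived algebra. Then $\g$ is \emph{$J$-solvable} if this series reaches $0$, and \emph{$J$-perfect} if $\g^{[1]}=\g$. The largest $J$-invariant, $J$-solvable ideal is denoted by $\Rad(\g)$, and $\g$ is \emph{$J$-semisimple} if $\Rad(\g)=0$. A \emph{$J$-adapted Levi subalgebra} is a $J$-invariant subalgebra $\h$ with $\g=\h\ltimes\Rad(\g)$.

Let $\g'_J:=\g'\cap J\g'$. If $\g$ is $2$-step solvable, the product $[JX,Y]$ makes $A:=\g'/\g'_J$ a commutative associative algebra. Let $S$ be its maximal semisimple subalgebra and let $U\in\g'$ represent twice the unit of $S$, so that $JU$ is the mean curvature vector of \cite[Lemma 3.13]{FG}. The main result of Fusi and Gentili \cite[Theorem 2]{FG} says that a $2$-step solvable $\g$ with
\begin{equation}\label{FGcond}
2\notin\Spec(\ad_{JU}|_{\g'_J})
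\end{equation}
has a unique $J$-adapted Levi subalgebra. This subalgebra is a sum of copies of $\f{aff}(\R)$ and $\f{aff}(\C)$.

In higher step the algebra $A$ is not available, and many more $J$-semisimple Lie algebras appear. Moreover, \eqref{FGcond} is no longer sufficient even when it makes sense: Example \ref{inoue} is a counterexample of dimension four. We work with weights instead. Let $\g$ be solvable, and write
\[
\f r:=\Rad(\g)\,,\qquad \f s:=\g/\f r\,,\qquad \f p=\f p(\g):=\bigcap_{j}\g^{[j]}\,.
\]
For a $\f p$-module $V$, let $\Delta(V)$ be the set of weights of $\f p$ on $V_\C$. We say that a weight \emph{occurs in $\g^{1,0}$} if its restriction to $\f p^{1,0}$ is a weight of $\f p^{1,0}$ on $\g^{1,0}$. Our non-resonance conditions are the following.
\begin{enumerate}[label=(N\arabic*)]
\item Each non-zero $\lambda\in\Delta(\f r)\cap\Delta(\f s)$ has multiplicity one in $\f s$ and does not occur in $\g^{1,0}$.
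\item $\Delta(\f r\cap\f p'')\cap\Delta(\Lambda^2\f s)=\emptyset$.
\item If $0\in\Delta(\f r)$, then $\f s$ is $J$-perfect and $0\notin\Delta(\f p'')$.
\end{enumerate}

\begin{maintheorem}\label{mainA}
Let $\g$ be a solvable Lie algebra, of any step, with a complex structure $J$. If {\rm (N1)--(N3)} hold, then there is a $J$-semisimple subalgebra $\h$ such that
\[
\g=\h\ltimes\Rad(\g)\,.
\]
If the conditions remain true after restricting the weights to $\f p(\h)$, then $\h$ is the only $J$-adapted Levi subalgebra. This is automatic when $\f p\cap\Rad(\g)$ is nilpotent.
\end{maintheorem}

In step two we have $\f p''=0$, and \eqref{FGcond} implies all the hypotheses, including the one for uniqueness. Thus Theorem \ref{mainA} contains \cite[Theorem 2]{FG}, see Remark \ref{comparison}. The theorem allows an arbitrary $J$-semisimple quotient: it applies, for instance, whenever $\f r$ shares no weight with $\f s\oplus\Lambda^2\f s$. The conditions are sufficient but not necessary. However, the examples of Subsection \ref{sharp} show that existence fails if we omit (N2), or either half of (N1) or of (N3), and that uniqueness needs its additional hypothesis.

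The terms $\f r^{[j]}$ are not ideals in general, so we do not argue by induction along them. We use the complexified group instead. After a complex conjugation of the form $e^{-i\ad_E}$, the subalgebra $\g^{1,0}$ becomes compatible with a weight decomposition, and a complement of $\f r$ can be built one weight at a time. The $J$-solvability of $\f r$ then lets us trade this complex inner automorphism for a real one, which makes the complement $J$-invariant.

In step two we can be exact. For each character $\chi$ of $A$, that is, each non-zero algebra homomorphism $A\to\C$, regarded as a linear form on $\g'_\C$, set
\[
W_\chi:=\{Y\in\g'_\C \mid [Jx,Y]=\chi(x)Y \text{ for all } x\in S\}\,.
\]

\begin{maintheorem}\label{mainB}
A $2$-step solvable Lie algebra $\g$ with a complex structure $J$ has a $J$-perfect $J$-adapted Levi subalgebra if and only if
\begin{enumerate}[label={\rm(\alph*)}]
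\item $\tr(J\ad_{[X,Y]})=0$ for all $X\in\g$ and $Y\in\g'_J$, and
\item $\chi(W_\chi)\neq0$ for every character $\chi$ of $A$.
\end{enumerate}
In this case the $J$-adapted Levi subalgebras form a real affine space of dimension $\sum_\chi\dim_\C(W_\chi\cap(\g'_J)_\C)$. Moreover, $\g$ has exactly one $J$-perfect $J$-adapted Levi subalgebra if and only if $W_\chi\cap(\g'_J)_\C=0$ for every $\chi$.
\end{maintheorem}

For unimodular $\g$, condition (a) says that $\g'_J$ lies in the kernel of the Chern--Ricci form.

\medskip

Our application concerns SKT metrics, namely Hermitian metrics with $dd^c\omega=0$. Gindikin and Vinberg \cite{GV} proved that a completely solvable K\"ahler Lie algebra is the semidirect product of a normal $j$-algebra and an abelian $J$-invariant ideal. An SKT analogue for unimodular $2$-step solvable Lie algebras is \cite[Theorem 4]{FG}. We obtain the following result without either assumption.

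\begin{maintheorem}\label{mainC}
Let $\g$ be a completely solvable Lie algebra with a complex structure $J$ and an SKT metric.
\begin{enumerate}
\item $\Rad(\g)$ is nilpotent, of step at most two.
\item Assume $\g'_J\subseteq\Rad(\g)$. Then $\g/\Rad(\g)\simeq\f{aff}(\R)^d$ for some $d\geq0$. Let $H_j\in\g$ lift $JX_j$, where $[JX_j,X_j]=X_j$ is the structure equation of the $j$-th factor. If $-1\notin\Spec(\ad_{H_j})$ for all $j$, then $\g=\f{aff}(\R)^d\ltimes\Rad(\g)$, and the $J$-adapted Levi subalgebra is unique.
\end{enumerate}
\end{maintheorem}

The nilpotency of a $J$-solvable, completely solvable SKT Lie algebra was known when $\g$ is unimodular and $\g'_J$ is abelian \cite[Proposition 5.16]{FG}. Neither hypothesis of part (2) can be dropped, even in the unimodular case, see Examples \ref{inoue} and \ref{ballSKT}. We do not pursue the other application in \cite{FG}, the Fino--Vezzoni conjecture, which Kwong \cite{Kwong} has since treated for compact quotients of homogeneous spaces.

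\medskip

Section \ref{secprel} collects the facts we need on weights and on the complexified group. Section \ref{seclevi} contains the proof of Theorem \ref{mainA} and the counterexamples. Theorems \ref{mainB} and \ref{mainC} are proved in Sections \ref{sectwo} and \ref{secskt}.

\medskip

{\bf Notations.}
\begin{itemize}
\item Lie algebras and modules are finite-dimensional, and real unless otherwise stated. We write $i=\sqrt{-1}$ and $\g^{1,0}=\{X-iJX\mid X\in\g\}$.
\item $\g^\infty$ is the last term of the lower central series of $\g$.
\item A \emph{complement} of an ideal is a subalgebra complementary to it as a vector space. Subalgebras called $J$-solvable or $J$-perfect are $J$-invariant.
\item For a commutative associative algebra $B$, we write $\f{aff}(B)=B\oplus JB$, with $B$ and $JB$ abelian and $[Jx,y]=xy$. The symbol $\simeq$ denotes holomorphic isomorphism.
\end{itemize}

\section{Preliminaries}\label{secprel}

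From now on $\g$ is a solvable Lie algebra with a complex structure $J$. Integrability means that $\g^{1,0}$ is a subalgebra of $\g_\C$, or equivalently that
\begin{equation}\label{integr}
[JX,JY]-[X,Y]=J([JX,Y]+[X,JY])\,,\qquad X,Y\in\g\,.
\end{equation}
In particular $[JX,Y]+[X,JY]\in\g'_J$.

We use the following results of \cite{FG}. The class of $J$-solvable Lie algebras contains the nilpotent ones and is closed under $J$-invariant subalgebras, quotients and extensions, and $\g/\Rad(\g)$ is $J$-semisimple \cite[Section 2]{FG}. If $J$ is \emph{abelian}, meaning that both sides of \eqref{integr} vanish, then $\g$ is $J$-semisimple exactly when it is a direct sum of copies of $\f{aff}(\R)$ and $\f{aff}(\C)$ \cite[Theorems 3.5 and 3.9]{FG}. Hence
\begin{equation}\label{affquot}
\g'_J\subseteq\Rad(\g)\quad\Longrightarrow\quad \g/\Rad(\g)\simeq\f{aff}(\R)^d\oplus\f{aff}(\C)^{d'}\ \text{ for some } d,d'\geq 0\,.
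\end{equation}

\subsection{Weights and non-resonance}

Let $\f l$ be a subalgebra of $\g$ and $V$ an $\f l$-module. The set of weights $\Delta(V)$ consists of the characters of $\f l$ on the composition factors of $V_\C$, extended linearly to $\f l_\C$. It is stable under complex conjugation. A Cartan subalgebra $\f t$ of $\f l$ satisfies $\f l=\f t+\f l'$, so it gives a decomposition into generalised weight spaces
\[
V_\C=\bigoplus_{\lambda\in\Delta(V)}V_\lambda\,,\qquad \overline{V_\lambda}=V_{\bar\lambda}\,.
\]
We have $[\g_\lambda,\g_\mu]\subseteq\g_{\lambda+\mu}$. A subspace of $\g_\C$ is \emph{graded} if it is the sum of its intersections with the $\g_\lambda$. We call $Z\in\f l_\C$ \emph{separating} if distinct elements of $\Delta(\g)$ take distinct values on $Z$. If $Z\in\f t_\C$ is separating, then every $\ad_Z$-stable subspace is graded.

If $\f l$ is $J$-perfect, writing $JX=(JX+iX)-iX$ for $X\in\f l'$ gives
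\begin{equation}\label{perfect}
\f l_\C=\f l^{1,0}+\f l'_\C\,.
\end{equation}
So a character of $\f l$ is determined by its restriction to $\f l^{1,0}$.

The subalgebra $\f p=\f p(\g)$ is $J$-perfect and contains every $J$-perfect subalgebra. A holomorphic epimorphism $\g\to\f s$ maps it onto $\f p(\f s)$. Since $[\f p,\g^{[j]}]\subseteq\g^{[j+1]}$, it acts nilpotently on $\g/\f p$. Therefore, for $\f l=\f p$,
\begin{equation}\label{inderived}
\g_\lambda=[\f t,\g_\lambda]\subseteq\f p'_\C\qquad\text{for all }\lambda\neq0\,.
\end{equation}

\begin{defn}
Let $\f r$ be any $J$-solvable ideal of $\g$, let $\f s=\g/\f r$, and let $\f l$ be a $J$-perfect subalgebra with $\f l+\f r=\f p+\f r$. The pair $(\g,\f r)$ is \emph{non-resonant along $\f l$} if (N1)--(N3) hold for the weights of $\f l$. Here occurrence in $\g^{1,0}$ refers to the action of $\f l^{1,0}$.
\end{defn}

\begin{lem}\label{inherit}
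Let $\f r$ and $\f l$ be as above.
\begin{enumerate}
\item Non-resonance along $\f l$ implies non-resonance along $\f p$. The converse holds if $\f p\cap\f r$ is nilpotent.
\item Let $\f k\supseteq\f l$ be a $J$-invariant subalgebra with $\f k+\f r=\g$. If $(\g,\f r)$ is non-resonant along $\f l$, then so is $(\f k,\f k\cap\f r)$.
\end{enumerate}
\end{lem}

\begin{proof}
The weights of $\f l$ and $\f l^{1,0}$ are the restrictions of those of $\f p$ and $\f p^{1,0}$. As $\f p=\f l+(\f p\cap\f r)$, restriction to $\f l$ is injective on characters vanishing on $\f p\cap\f r$. This applies to the weights of $\f s$, so a failure of (N1), (N2) or (N3) for $\f p$ restricts to a failure for $\f l$. If $\f p\cap\f r$ is nilpotent, it acts nilpotently on $\f p$ and on $\g/\f p$, so all weights vanish on it. Restriction then preserves equalities between weights, multiplicities and, by \eqref{perfect}, occurrence in $\g^{1,0}$. This proves (1).

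In (2) the quotient $\f s$ is unchanged, while $\f r$, $\f p''$ and $\g^{1,0}$ are replaced by submodules.
\end{proof}

\subsection{The complexified group}

Let $G_\C$ be the simply connected Lie group with Lie algebra $\g_\C$. Since it is solvable, its connected Lie subgroups are closed. For a subalgebra $\f k\subseteq\g$, we denote by $K$ and $K_\C$ the connected subgroups with Lie algebras $\f k$ and $\f k_\C$. If $\f k$ is $J$-invariant, $K^{1,0}$ is defined in the same way.

\begin{lem}\label{factor}
If $\f k$ is $J$-solvable, then $K_\C=K\,K^{1,0}$.
\end{lem}

\begin{proof}
We argue by induction on $\dim\f k$. Let $\f k\neq0$ and $\f l=\f k'+J\f k'\neq\f k$. Then $L_\C$ is normal in $K_\C$ with abelian quotient. As $\f k_\C=\f k+\f k^{1,0}$, each element of this quotient is the class of some $\exp(X)\exp(Z)$ with $X\in\f k$ and $Z\in\f k^{1,0}$. Hence $K_\C=KL_\C K^{1,0}=KLL^{1,0}K^{1,0}=KK^{1,0}$.
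\end{proof}

The lemma says that the map $K\to K_\C/K^{0,1}$ introduced by Snow \cite{Snow} is onto. For nilpotent groups this was proved, by another method, in \cite{HRSTW}. It has the following consequence.

\begin{prop}\label{straighten}
A $J$-solvable ideal $\f r$ of $\g$ has a $J$-invariant complement if and only if there are a complement $\h$ of $\f r$ and $w\in G_\C$ such that
\[
\dim_\C(\h_\C\cap\Ad_w\g^{1,0})\geq\tfrac12\dim\h\,.
\]
\end{prop}

\begin{proof}
A subspace $V\subseteq\g$ is $J$-invariant exactly when $\dim_\C(V_\C\cap\g^{1,0})\geq\frac12\dim V$. So the condition is necessary, with $w=1$. Conversely, $G_\C=H_\C R_\C$, and by Lemma \ref{factor} we may write $w=bxy$ with $b\in H_\C$, $x\in R$ and $y\in R^{1,0}$. Then
\[
\h_\C\cap\Ad_w\g^{1,0}=\Ad_{bx}\bigl((\Ad_x^{-1}\h)_\C\cap\g^{1,0}\bigr)\,,
\]
so the complement $\Ad_x^{-1}\h$ is $J$-invariant.
\end{proof}

The element $w$ will come from the next statement. Its form is modelled on Deligne's splitting of a mixed Hodge structure, see \cite[Section 2]{CKS}.

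\begin{prop}\label{normalform}
Let $\f l\neq0$ be a $J$-invariant subalgebra of $\g$ which is $J$-perfect or has only real weights on $\g$. Then there are a Cartan subalgebra $\f t$ of $\f l$ and $E\in\f l^\infty$ such that
\[
\f q:=e^{-i\ad_E}\g^{1,0}
\]
is graded, and $\f q_\lambda:=\f q\cap\g_\lambda$ is non-zero only if $\lambda$ occurs in $\g^{1,0}$.
\end{prop}

\begin{proof}
In both cases distinct weights have distinct restrictions to $\f l^{1,0}$, so there is a separating $Z\in\f l^{1,0}$. No non-zero weight vanishes on $Z$. Thus $Z$ is regular in $\f l_\C$ and lies in a Cartan subalgebra. The Cartan subalgebras of the solvable Lie algebra $\f l_\C$ are conjugate under $\exp(\f l^\infty_\C)$ \cite[Ch.~VII, \S3]{Bou}. So, given a Cartan subalgebra $\f t_1$ of $\f l$, we have $Z\in\Ad_w(\f t_1)_\C$ for some $w\in\exp(\f l^\infty_\C)$.

The group $\exp(\f l^\infty_\C)$ is nilpotent and simply connected, so its exponential map is bijective. The complex conjugate of $w\bar w^{-1}$ is its inverse, whence $w\bar w^{-1}=\exp(2iE)$ with $E\in\f l^\infty$. Then $x:=\exp(-iE)w$ satisfies $\bar x=x$, so $x\in\exp(\f l^\infty)$. Put $\f t:=\Ad_x\f t_1$ and $Z_0:=e^{-i\ad_E}Z\in\f t_\C$.

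Characters take the same values on $Z$ and $Z_0$, so $Z_0$ is separating. It lies in the subalgebra $\f q$, which is therefore graded. If $\f q_\lambda\neq0$, then $\lambda(Z)$ is an eigenvalue of $\ad_Z$ on $\g^{1,0}$. Since $Z$ is separating, $\lambda$ occurs in $\g^{1,0}$.
\end{proof}

We call $(\f t,E)$ an \emph{adapted pair} for $\f l$ if it satisfies the conclusion of Proposition \ref{normalform}. If $\f r$ is a $J$-solvable ideal and $F\in E+\f r$, then $\exp(iF)\exp(-iE)\in R_\C=RR^{1,0}$. Consequently
\begin{equation}\label{move}
e^{i\ad_F}\f q=\Ad_x\g^{1,0}\qquad\text{for some }x\in R\,.
\end{equation}

\section{Levi--Malcev decomposition}\label{seclevi}

We prove Theorem \ref{mainA} for an arbitrary $J$-solvable ideal $\f r$, since this is needed both for an induction and in Section \ref{secskt}. In the next two subsections $(\g,\f r)$ is non-resonant along $\f p$, weights are those of $\f p$, and $\pi\colon\g\to\f s\neq0$ is the projection. We set
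\[
\Gamma:=(\Delta(\f r)\cap\Delta(\f s))\setminus\{0\}\,,
\]
which is stable under complex conjugation. As $\f s\neq\f s'$, we have $0\in\Delta(\f s)$. So every non-zero weight of $\f s$ is a weight of $\Lambda^2\f s$, and (N2) and (N3) give
\begin{equation}\label{disjoint}
\Delta(\f r\cap\f p'')\cap\Delta(\f s)=\emptyset\,.
\end{equation}

\subsection{Ideals without the zero weight}

\begin{prop}\label{nozero}
If $0\notin\Delta(\f r)$, then $\f r$ has a unique $J$-invariant complement.
\end{prop}

\begin{proof}
By \eqref{inderived} we have $\f r\subseteq\f p'$, so $\f r$ is nilpotent. Fix an adapted pair $(\f t,E)$ for $\f p$.

{\bf Step 1}. We show that $\Gamma=\emptyset$. Since $E\in\f p'$, we have $[E,\f r]\subseteq\f r\cap\f p''$. From $\f r^{1,0}=e^{i\ad_E}(\f q\cap\f r_\C)$ we then get
\[
\f r_\C=(\f q\cap\f r_\C)+(\bar{\f q}\cap\f r_\C)+(\f r\cap\f p'')_\C\,.
\]
All three summands are graded. If $\lambda\in\Gamma$, none of them has a component of weight $\lambda$, by (N1) applied to $\lambda$ and $\bar\lambda$ and by \eqref{disjoint}. This contradicts $\lambda\in\Delta(\f r)$.

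{\bf Step 2}. We prove existence. By Step 1, the formula $\h_\C:=\bigoplus_{\lambda\in\Delta(\f s)}\g_\lambda$ defines a real subspace $\h$ complementary to $\f r$. Let $\lambda,\mu\in\Delta(\f s)$ with $\lambda+\mu\notin\Delta(\f s)$. Then $\lambda,\mu\neq0$, so $[\g_\lambda,\g_\mu]\subseteq(\f r\cap\f p'')_{\lambda+\mu}$. If this bracket were non-zero, $\lambda+\mu$ would also be a weight of $\Lambda^2\f s$, against (N2). Hence $\h$ is a subalgebra. Since $\f q$ is graded, $\h_\C\cap\f q$ projects onto $\pi(\f q)$, which has complex dimension $\frac12\dim\f s$. Proposition \ref{straighten} gives a $J$-invariant complement.

{\bf Step 3}. We prove uniqueness. Let $\h$ and $\tilde\h$ be any two $J$-invariant complements. We have $\f p=\f p(\h)+\f r$, and the weights vanish on $\f r$, so by \eqref{perfect} there is a separating $Z\in\f p(\h)^{1,0}$. The operator $\ad_Z$ is invertible on $\f r_\C$, and its spectra on $\f r_\C$ and $\f s_\C$ are disjoint. Thus $\h_\C$ is the only $\ad_Z$-stable subspace complementary to $\f r_\C$.

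The map $\Phi(Y):=e^{\ad_Y}Z-Z$ is a bijection of each of the nilpotent Lie algebras $\f r_\C$ and $\f r^{1,0}$ onto itself. This follows by induction on the nilpotency step, because $\Phi(Y+Y')=\Phi(Y)-\ad_ZY'$ for central $Y'$.

Let $\tilde Z\in\tilde\h^{1,0}$ be the element with $\pi(\tilde Z)=\pi(Z)$. Then $\tilde Z-Z\in\f r^{1,0}$, so $\tilde Z=e^{\ad_Y}Z$ for some $Y\in\f r^{1,0}$. The subspace $e^{-\ad_Y}\tilde\h_\C$ is $\ad_Z$-stable and complementary to $\f r_\C$, whence $\tilde\h_\C=e^{\ad_Y}\h_\C$. Taking complex conjugates, $\tilde\h_\C=e^{\ad_{\bar Y}}\h_\C$. So $e^{\ad_{\bar Y}}Z$ lies in $\tilde\h_\C$ and projects to $\pi(Z)$, and therefore equals $\tilde Z$. Injectivity of $\Phi$ gives $Y=\bar Y\in\f r^{1,0}\cap\f r^{0,1}=0$, that is, $\tilde\h=\h$.
\end{proof}

\subsection{The \texorpdfstring{$J$}{J}-perfect case}\label{secperfect}

In this subsection we assume in addition that
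\begin{equation}\label{standing}
\g=\f p\,,\qquad 0\notin\Delta(\g'')\,.
\end{equation}
Let $(\f t,E)$ be any adapted pair for $\g$, so that $\g_0=\f t_\C$. Define real subspaces $\f n$, $\f m$ and a complex subspace $\f r_\Gamma$ by
\[
\f n_\C:=\bigoplus_{\lambda\neq0}\g_\lambda\,,\qquad \f m_\C:=\bigoplus_{\lambda\notin\Delta(\f s)}\g_\lambda\,,\qquad \f r_\Gamma:=\bigoplus_{\lambda\in\Gamma}\f r_\lambda\,.
\]
Then $\f r_\C=\f r_0\oplus\f r_\Gamma\oplus\f m_\C$. For $\lambda\neq0$ we have $[\g_\lambda,\g_{-\lambda}]\subseteq(\g'')_0=0$. So $\f n$ is an ideal, equal to $\g^\infty$. By \eqref{disjoint},
\begin{equation}\label{central}
[\f n,\f r\cap\f n]\subseteq\f r\cap\g''\subseteq\f m\subseteq\f r\cap\f n\,,
\end{equation}
so $\f m$ is an ideal as well.

Call $F\in\f n$ \emph{admissible} if $F-E\in\f r$ and its weight components $F_\lambda$ vanish for $\lambda\notin\Delta(\f s)$. Removing from $E$ its component in $\f m$ produces an admissible element.

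\begin{lem}\label{key}
Let $F$ be admissible. Then
\begin{enumerate}
\item $\f t_\C\subseteq\f q$ and $\f q\cap\f r_\C=\f r_0\oplus(\f q\cap\f m_\C)$;
\item $\ad_F\colon\f r_0\to\f r_\Gamma$ is bijective;
\item $\g_\lambda=\C F_\lambda\oplus\f r_\lambda$ and $(\g'')_\lambda=0$ for every $\lambda\in\Gamma$;
\item $\f m$ is $J$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{perfect} we have $\f q+\g'_\C=\g_\C$. In weight zero this reads $\f q_0+\f t'_\C=\f t_\C$. A subalgebra of a nilpotent Lie algebra which spans it modulo the derived algebra is the whole algebra, so $\f q_0=\f t_\C$. By (N1), $\f q_\lambda=0$ for $\lambda\in\Gamma$, and (1) follows.

For (2), admissibility gives $[F,\f r_0]\subseteq\f r_\Gamma$. By \eqref{move}, the subspace $V:=e^{i\ad_F}(\f q\cap\f r_\C)$ equals $\Ad_x\f r^{1,0}$ with $x\in R$. Hence $\f r_\C=V\oplus\bar V$. By (1) and \eqref{central}, modulo $\f m_\C$ the spaces $V$ and $\bar V$ consist of the elements $Y+i[F,Y]$ and $Y-i[F,Y]$ respectively, with $Y\in\f r_0$. Since they span $\f r_\C$, we get $[F,\f r_0]=\f r_\Gamma$. If $Y\in\f r_0$ and $[F,Y]=0$, then $Y=e^{\pm i\ad_F}Y\in V\cap\bar V=0$.

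For (3), suppose that $F_\lambda\in\f r_\lambda+(\g'')_\lambda$. Changing $F$ by a real element of $\f r_\lambda+\f r_{\bar\lambda}$, we obtain an admissible $\tilde F$ with $\tilde F_\lambda\in\g''_\C$. Part (2) applied to $\tilde F$ gives $\f r_\lambda=[\tilde F_\lambda,\f r_0]\subseteq\g''_\C$, against \eqref{disjoint}. So $F_\lambda\notin\f r_\lambda+(\g'')_\lambda$. By (N1), $\f r_\lambda$ has codimension one in $\g_\lambda$. Therefore $\g_\lambda=\C F_\lambda\oplus\f r_\lambda$ and $(\g'')_\lambda\subseteq\f r_\lambda$, and \eqref{disjoint} yields $(\g'')_\lambda=0$.

Finally, (1) gives $\frac12\dim\f r=\dim_\C\f r_0+\dim_\C(\f q\cap\f m_\C)$, while (2) gives $\dim\f r=2\dim_\C\f r_0+\dim\f m$. As $\f m$ is an ideal,
\[
\dim_\C(\g^{1,0}\cap\f m_\C)=\dim_\C(\f q\cap\f m_\C)=\tfrac12\dim\f m\,,
\]
which proves (4).
\end{proof}

\begin{prop}\label{exist}
Under \eqref{standing}, the ideal $\f r$ has a $J$-invariant complement.
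\end{prop}

\begin{proof}
Fix an admissible $F$. Set $\h_\lambda:=\C F_\lambda$ for $\lambda\in\Gamma$, and $\h_\lambda:=\g_\lambda$ for the other non-zero $\lambda\in\Delta(\f s)$. In weight zero take the subalgebra
\[
\h_0:=\{X\in\f t_\C\mid [X,F_\lambda]\in\C F_\lambda\text{ for all }\lambda\in\Gamma\}\,.
\]
It is the kernel of the map $\f t_\C\to\bigoplus_{\lambda\in\Gamma}\g_\lambda/\C F_\lambda\cong\f r_\Gamma$ induced by $\ad_F$. By Lemma \ref{key} this map is bijective on $\f r_0$, so $\f t_\C=\h_0\oplus\f r_0$. Thus $\bigoplus_{\lambda\in\Delta(\f s)}\h_\lambda$ is complementary to $\f r_\C$. It is stable under complex conjugation, so it equals $\h_\C$ for a real subspace $\h$.

We check that $\h$ is a subalgebra. Clearly $[\h_0,\h_\lambda]\subseteq\h_\lambda$. For $\lambda,\mu\neq0$, the bracket $[\h_\lambda,\h_\mu]$ lies in $(\g'')_\nu$, where $\nu=\lambda+\mu$. There are three cases.
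\begin{itemize}
\item If $\nu\in\Gamma\cup\{0\}$, it vanishes by Lemma \ref{key}(3) and \eqref{standing}.
\item If $\nu$ is any other weight of $\f s$, it lies in $\g_\nu=\h_\nu$.
\item If $\nu\notin\Delta(\f s)$, it lies in $(\f r\cap\g'')_\nu$. It vanishes by (N2), since otherwise $\nu$ would be a weight of $\Lambda^2\f s$.
\end{itemize}

Finally, $\pi(\h_\lambda\cap\f q)=\pi(\f q_\lambda)$ for every $\lambda\in\Delta(\f s)$. Indeed, $\h_0\subseteq\f q$ projects onto $\f s_0$, we have $\f q_\lambda=0$ for $\lambda\in\Gamma$, and $\h_\lambda=\g_\lambda$ otherwise. So $\h_\C\cap\f q$ projects onto $\pi(\f q)$, and Proposition \ref{straighten} applies.
\end{proof}

\begin{prop}\label{uniquemod}
Under \eqref{standing}, any two $J$-invariant complements $\h,\tilde\h$ of $\f r$ satisfy $\h+\f m=\tilde\h+\f m$.
\end{prop}

\begin{proof}
By Lemma \ref{key}(4) and \eqref{central}, the pair $(\g/\f m,\f r/\f m)$ is again non-resonant and satisfies \eqref{standing}. So we may assume $\f m=0$ and prove that $\h=\tilde\h$.

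Now all weights of $\g$ belong to $\Delta(\f s)$ and vanish on $\f r$. As in Lemma \ref{inherit}, restriction identifies them with the weights of the $J$-perfect subalgebra $\h$. Let $(\f t_\h,E)$ be an adapted pair for $\h$. A separating element of $\f t_\h$ is regular in $\g$, and its generalised null space is a Cartan subalgebra $\f t\supseteq\f t_\h$ of $\g$ with the same weight spaces. So $(\f t,E)$ is an adapted pair for $\g$, and we work with this pair. The element $E$ is admissible, so Lemma \ref{key} and \eqref{central} give
\begin{equation}\label{r10}
\f r^{1,0}=\{Y+i[E,Y]\mid Y\in\f r_0\}\,.
\end{equation}

Write $\tilde\h$ as the graph of a $J$-linear map $\varphi\colon\h\to\f r$. Then $\psi:={\rm Id}+\varphi$ is an isomorphism $\h\to\tilde\h$. It maps $\h^\infty$ into $\g^\infty=\f n$, so $\varphi(\h^\infty)\subseteq\f r\cap\f n$. The latter is central in $\f n$ by \eqref{central}, so $\varphi$ vanishes on $[\h^\infty,\h^\infty]$.

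Let $X\in\f t_\h$. Since $X\in\f q$, we have $e^{i\ad_E}X\in\h^{1,0}$. Applying $\varphi$ and \eqref{r10} we get
\[
\varphi X+i\varphi[E,X]=Y+i[E,Y]
\]
for some $Y\in\f r_0$. Here $Y$ is the component of weight zero of $\varphi X$, so it is real. Comparing real and imaginary parts,
\begin{equation}\label{phi}
\varphi X\in\f r_0\,,\qquad \varphi[E,X]=[E,\varphi X]\,.
\end{equation}
The identity $\psi[E,X]=[\psi E,\psi X]$ now reduces to $[\varphi E,\psi X]=0$.

Choose $X$ separating. Then $\psi X\in\f t\cap\tilde\h$ is separating too. Hence $\tilde\h_\C$ is graded, and $\ad_{\psi X}$ is invertible on $\f n$, so that $\varphi E=0$. Thus $E$, and with it each $E_\lambda$, lies in both $\h_\C$ and $\tilde\h_\C$. It follows that $\h_\lambda=\tilde\h_\lambda$ for all $\lambda\neq0$: both equal $\C E_\lambda$ if $\lambda\in\Gamma$, and $\g_\lambda$ otherwise. So $\varphi$ vanishes on $\h\cap\f n$. For arbitrary $X\in\f t_\h$, \eqref{phi} now gives $[E,\varphi X]=0$, and $\varphi X=0$ by Lemma \ref{key}(2). Hence $\varphi=0$.
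\end{proof}

\subsection{The general case}

By Lemma \ref{inherit}(1), Theorem \ref{mainA} follows from the next statement applied to $\f r=\Rad(\g)$.

\begin{thm}\label{general}
Let $\f r$ be a $J$-solvable ideal of a solvable Lie algebra $\g$. If $(\g,\f r)$ is non-resonant along $\f p$, then $\f r$ has a $J$-invariant complement. If $\h$ is such a complement and $(\g,\f r)$ is non-resonant along $\f p(\h)$, then there is no other.
\end{thm}

\begin{proof}
We may assume $\f r\neq0$ and $\f s\neq0$. If $0$ is not a weight of $\f p$ on $\f r$, both claims follow from Proposition \ref{nozero}. Otherwise (N3) shows that $\f s$ is $J$-perfect, so that $\g=\f p+\f r$, and that $0\notin\Delta(\f p'')$. By Lemma \ref{inherit}(2), Proposition \ref{exist} applies to $(\f p,\f p\cap\f r)$. A complement of $\f p\cap\f r$ in $\f p$ is a complement of $\f r$ in $\g$, and existence follows.

We prove uniqueness by induction on $\dim\g$. By Lemma \ref{inherit}, the hypotheses pass to every $J$-invariant subalgebra containing $\h$. Let $\tilde\h$ be a second $J$-invariant complement. As above, we may assume $0\in\Delta(\f r)$. Then $\h$ and $\tilde\h$ are $J$-perfect and lie in $\f p$. If $\f p\neq\g$, we apply the inductive hypothesis to $\f p$. If $\f p=\g$, then \eqref{standing} holds, and $\tilde\h\subseteq\h+\f m$ by Proposition \ref{uniquemod}. The subalgebra $\h+\f m$ is $J$-invariant, and it is proper because $\f r_0\neq0$. So the inductive hypothesis gives $\tilde\h=\h$.
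\end{proof}

\subsection{Counterexamples}\label{sharp}

We now show that no part of (N1)--(N3) can be omitted. In \cite[Example 4.1]{FG}, a $4$-dimensional extension of $\f{aff}(\R)$ by $\C$ with no $J$-adapted Levi subalgebra, the only failure is that the non-zero weight of $\f{aff}(\R)$ occurs in $\g^{1,0}$. The remaining requirements are treated below.

\begin{es}
Let $\g=\langle E_1,H_1,E_2,H_2\rangle\oplus\C$, with $JE_j=H_j$ and the standard complex structure on $\C$. Fix $0\neq v_0\in\C$ and set
\[
[H_j,E_j]=E_j\,,\qquad [H_j,v]=v\quad(v\in\C)\,,\qquad [E_1,E_2]=[H_1,H_2]=v_0\,.
\]
This is the extension of $\f{aff}(\R)^2$ by a $J$-invariant cocycle with values in a complex module, so $J$ is integrable and $\f r=\C$. The weights of $\f s$ are $0,\alpha_1,\alpha_2$ and the weight of $\f r=\g''$ is $\alpha_1+\alpha_2$, so only (N2) fails. The derived algebra of a complement would be abelian and contain lifts of $E_1$ and $E_2$. Any two such lifts have bracket $v_0$, so there is no complement.
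\end{es}

\begin{es}\label{inoue}
Let $\g=\langle E,H,B,C\rangle$, with $JE=H$, $JB=C$ and
\[
[H,E]=E+C\,,\qquad [H,B]=-B\,,\qquad [E,B]=C\,.
\]
This is the Lie algebra underlying the Inoue surfaces of type $S^+$, see \cite{Has}. It is $3$-step solvable, completely solvable and unimodular. Every Hermitian metric on it is SKT, because exact $4$-forms vanish. We have $\f r=\g'_J=\langle B,C\rangle$ and $\f s\simeq\f{aff}(\R)$. For $JU=2H$ we find $\Spec(\ad_{JU}|_{\g'_J})=\{0,-2\}$, so \eqref{FGcond} holds.

A $J$-adapted Levi subalgebra would contain an element $X=E+bB+cC$ with $[JX,X]=X$. However,
\[
[JX,X]-X=C-2bB\neq0\,.
\]
Here $\f p=\g$ and $\f p''=\langle C\rangle$, and the only failure is $0\in\Delta(\f p'')$ in (N3).
\end{es}

\begin{es}\label{ball}
Let $\f b=\langle E,H,P,Q\rangle$, with $JE=H$, $JP=Q$ and
\[
[H,E]=[P,Q]=E\,,\qquad [H,P]=\tfrac12P\,,\qquad [H,Q]=\tfrac12Q\,.
\]
It is $J$-perfect. Every non-zero ideal contains $E$, so its only $J$-invariant ideals are $0$ and $\f b$. The derivation $D$ with $DP=Q$, $DQ=-P$ and $DE=DH=0$ commutes with $J$. Given a solvable Lie algebra $\f k$ with a complex structure and a real character $\theta$, let $\g=\f k\ltimes\f b$, where $X\in\f k$ acts as $\theta(X)D$.

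A $J$-solvable ideal of $\g$ meets $\f b$ trivially, so it centralises $\f b$. The centraliser is $\ker\theta\subseteq\f k$, since $\f b$ is completely solvable with trivial centre. Thus $\f r$ is the largest $J$-solvable ideal of $\f k$ inside $\ker\theta$. A $J$-adapted Levi subalgebra contains the graph of a holomorphic homomorphism $\f b\to\f r$, which is zero because $\f b$ is $J$-perfect. So it contains $\f b$ and yields a $J$-invariant complement of $\f r$ in $\f k$. No such complement exists in the following two cases.
\begin{enumerate}
\item Let $\f k=\langle X,JX,Y,JY\rangle$ with $[X,JX]=Y$, and let $\theta$ be the coordinate along $X$. Then $\f r=\langle Y,JY\rangle$, and lifts of $X$ and $JX$ never commute. Here $\f p=\f b$, and the only failure is that $\f s$ is not $J$-perfect.
\item Let $\f k=\f{aff}(\R[x]/(x^3))$, and let $\theta$ be the coordinate along $Jx$. Then $\f r=\langle x^2,Jx^2\rangle$. The derived algebra of a $J$-invariant complement would be a subalgebra of $\R[x]/(x^3)$ complementary to $(x^2)$, which is impossible as $(x+cx^2)^2=x^2$. Here $\f p=\g$ and $\f p''=\langle E\rangle$. The only failure is that the non-zero weight of $\f r$ has multiplicity two in $\f s$.
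\end{enumerate}
\end{es}

The last example concerns uniqueness.

\begin{es}
Let $\g=\f{aff}(\R[x]/(x^2))\ltimes\C$. Denoting the unit by $e$, we let $Je$ and $Jx$ act on $\C$ as the identity, and $e$ and $x$ act trivially. Then $\f p=\g$, $\g''=0$ and $\f s\simeq\f{aff}(\R)$. The weight of $\C$ does not vanish on $Jx$, so it is not a weight of $\f s$, and (N1)--(N3) hold. Yet $\langle e+v,Je+Jv\rangle$ is a $J$-adapted Levi subalgebra for every $v\in\C$.
\end{es}

\section{Two-step solvable Lie algebras}\label{sectwo}

Let $\g'$ be abelian and write $\f c:=\g'_J$. The operators $\ad_X|_{\g'}$, $X\in\g$, commute with each other. For $X\in\g'$ put $T_X:=\ad_{JX}|_{\g'}$. Then $T_X=0$ for $X\in\f c$, and \eqref{integr} gives
\begin{equation}\label{T}
T_XY-T_YX\in\f c\,,\qquad [JX,JY]=J(T_XY-T_YX)\,,\qquad X,Y\in\g'\,.
\end{equation}
So $T_x$ is defined for $x\in A=\g'/\f c$ and preserves $\f c$, and $xy:=T_xy$ is a commutative associative product on $A$. For abelian $J$ this construction is found in \cite{ABD}. Moreover, $\f c$ is an abelian ideal of $\f k:=\g'+J\g'$, and $\f k/\f c=\f{aff}(A)$.

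By the Wedderburn--Malcev theorem \cite[Section 11.6]{Pierce}, $A=S\oplus N$, where $N$ is the nilradical and $S$ is a semisimple subalgebra, unique because $A$ is commutative. The ideal $N$ is the common kernel of the characters $\chi$. We have $S_\C=\bigoplus_\chi\C e_\chi$, where the $e_\chi$ are idempotents with $xe_\chi=\chi(x)e_\chi$ for $x\in S$, and each algebra $e_\chi A_\C$ is local.

Let $\hat N\subseteq\g'$ be the preimage of $N$. Since $\f{aff}(N)$ is nilpotent and $\f{aff}(S)$ is $J$-semisimple,
\[
\Rad(\f k)=\hat N+J\hat N\,,\qquad \Rad(\f k)\cap\g'=\hat N\,.
\]

\begin{lem}\label{conda}
The following are equivalent:
\begin{enumerate}
\item condition {\rm(a)} of Theorem \ref{mainB};
\item $\chi([\g,\f c])=0$ for every character $\chi$;
\item $\f s=\g/\Rad(\g)$ is $J$-perfect.
\end{enumerate}
If they hold, then $\f k\cap\Rad(\g)=\Rad(\f k)$ and $\f s\simeq\f k/\Rad(\f k)\simeq\f{aff}(S)$.
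\end{lem}

\begin{proof}
For $Y\in\g'$, the operator $J\ad_Y$ takes values in $J\g'$ and sends $JX$ to $-JT_XY$ for $X\in\g'$. The endomorphism $X\mapsto T_XY$ of $\g'$ kills $\f c$ and induces multiplication by $Y$ on $A$. Hence
\[
\tr(J\ad_Y)=-\sum_\chi m_\chi\,\chi(Y)\,,\qquad m_\chi:=\dim_\C e_\chi A_\C\geq1\,.
\]
For $X\in\g$, the form $f_\chi:=\chi\circ\ad_X$ on $\g'$ satisfies $f_\chi\circ T_x=\chi(x)f_\chi$ for all $x\in A$. Joint eigenvectors with distinct eigenvalues are linearly independent. So $\sum m_\chi f_\chi$ vanishes on $\f c$ if and only if each $f_\chi$ does, and (1) is equivalent to (2).

Assume (2). Then $f_\chi$ descends to $A$, and $\chi(x)f_\chi(y)=f_\chi(xy)=\chi(y)f_\chi(x)$. So $f_\chi$ is a multiple of $\chi$, and $\hat N$ is an ideal of $\g$. For $Y\in\hat N$ we also have $[X,JY]\in-[JX,Y]+\f c\subseteq\hat N$. Thus $\Rad(\f k)$ is an ideal of $\g$, and $\f c\subseteq\Rad(\g)$. Now (3) follows from \eqref{affquot}.

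Assume (3). Then $\f k$ maps onto the $J$-semisimple Lie algebra $\f s$ with $J$-solvable kernel, so $\f k\cap\Rad(\g)=\Rad(\f k)$. Hence $\hat N=\g'\cap\Rad(\g)$ is an ideal containing $\f c$. This gives (2) and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Condition (a) is necessary by Lemma \ref{conda}, so let us assume it. We claim that $J$-adapted Levi subalgebras correspond bijectively to linear maps $\sigma\colon S\to\g'$ which lift the inclusion $S\subseteq A$ and satisfy
\begin{equation}\label{section}
T_x\sigma(y)=\sigma(xy)\,,\qquad x,y\in S\,.
\end{equation}
Given $\sigma$, the space $\sigma(S)\oplus J\sigma(S)$ is a subalgebra by \eqref{T}, with derived algebra $\sigma(S)$. It maps isomorphically onto $\f s$ by Lemma \ref{conda}. Conversely, a $J$-adapted Levi subalgebra $\h\simeq\f{aff}(S)$ equals $\h'\oplus J\h'$, and $\h'$ with the product $[JX,Y]$ is isomorphic to $S$. As $\h'\cap\f c=0$, it embeds in $A$, and its image is $S$ by the uniqueness of $S$. The inverse map satisfies \eqref{section}. This proves the claim.

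Giving $\sigma$ amounts to choosing lifts $\sigma(e_\chi)\in W_\chi$ of the $e_\chi$, compatibly with complex conjugation. If lifts exist, they can be made compatible: take the real part when $\chi$ is real, and choose only one lift for each pair $\chi\neq\bar\chi$. A lift satisfies $\chi(\sigma(e_\chi))=1$, so (b) is necessary. Conversely, let $Y\in W_\chi$ with $\chi(Y)\neq0$. Its class $y$ lies in the local algebra $e_\chi A_\C$ and is invertible there. If $zy=e_\chi$, then $T_zY\in W_\chi$ lifts $e_\chi$. So (b) is sufficient. Two lifts of $e_\chi$ differ by an arbitrary element of $W_\chi\cap\f c_\C$, which gives the affine space and its dimension.

It remains to see that (a) and (b) hold when $W_\chi\cap\f c_\C=0$ for all $\chi$. In this case no $\chi|_S$ is a weight of the commuting family $\{T_x\}_{x\in S}$ on $\f c_\C$. So the forms $f_\chi$ in the proof of Lemma \ref{conda} vanish on $\f c$, which gives (a). Also, the generalised weight space of $\chi|_S$ in $\g'_\C$ maps isomorphically onto $e_\chi A_\C$, where $S$ acts by the scalars $\chi$. This gives (b).
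\end{proof}

\begin{rmk}\label{comparison}
Since $\ad_{JU}=2\,{\rm Id}$ on each $W_\chi$, condition \eqref{FGcond} implies $W_\chi\cap\f c_\C=0$ for all $\chi$. The converse fails for $\f{aff}(\R)^2\ltimes\C$, with both $JX_j$ acting on $\C$ as $\frac12{\rm Id}$.

Even this weaker condition implies that $(\g,\Rad(\g))$ is non-resonant along every $J$-perfect $\f l$ with $\f l+\Rad(\g)=\g$. Indeed, $\f p''=0$, and $\f s\simeq\f{aff}(S)$ is $J$-perfect. Its non-zero weights $\lambda_\chi$ correspond to the characters $\chi$ and have multiplicity one. The image of $\f l'$ in $A$ is a subalgebra which maps onto $A/N$, so it contains $S$. If $X\in\f l'$ lifts $x\in S$, then $Z=JX+iX\in\f l^{1,0}$ acts on $\f c^{1,0}$ as $T_x$, and $\lambda_\chi(Z)=\chi(x)$. So $\lambda_\chi$ does not restrict to a weight on $\f c^{1,0}$. Since $[\f l^{1,0},\g^{1,0}]\subseteq\g^{1,0}\cap\g'_\C=\f c^{1,0}$, it does not occur in $\g^{1,0}$. Thus both parts of \cite[Theorem 2]{FG} also follow from Theorem \ref{mainA}.
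\end{rmk}

\section{Completely solvable SKT Lie algebras}\label{secskt}

An SKT metric restricts to an SKT metric on every $J$-invariant subalgebra. We will use that a nilpotent SKT Lie algebra has $J$-invariant centre \cite{EFV} and step at most two \cite{AN}. The next lemma adapts the computation in \cite[Proposition 5.6]{FG} to ideals which need not commute with $\g'$.

\begin{lem}\label{trace}
Let $\g$ be completely solvable and SKT, and let $V$ be a $J$-invariant abelian ideal. For $X\in\g$ put $W:=[JX,X]$. Let $a_k$ and $b_k$ be the eigenvalues of $\ad_{JW+iW}$ on $V^{1,0}$ and on $V_\C/V^{1,0}$, respectively. Together they are the eigenvalues of $\ad_{JW}|_V$, and
\[
\sum_k(b_k-3a_k)\geq2\tr(\ad_X^2|_V)+2\tr(\ad_{JX}^2|_V)\,.
\]
\end{lem}

\begin{proof}
The first claim holds because weights vanish on $W$. In particular $a_k$ and $b_k$ are real. Let $P_1,P_2,B,C$ be the restrictions to $V$ of $\ad_X,\ad_{JX},\ad_W,\ad_{JW}$. For $Y\in V$, the equation $dd^c\omega(X,JX,Y,JY)=0$ reads, see \cite[Lemma 2.19]{FG},
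\[
g(CY,Y)+g(CJY,JY)=\sum_{j=1}^2\Bigl(g\bigl((JP_j)^2Y+(P_jJ)^2Y,Y\bigr)-|P_jY|^2-|P_jJY|^2\Bigr)\,.
\]
Summing over an orthonormal basis of $V$ gives $\tr C=\sum_j\bigl(\tr((JP_j)^2)-|P_j|^2\bigr)$.

By \eqref{integr} we have $P_2J-JP_2=P_1+JP_1J$. As $B=-[P_1,P_2]$, it follows that
\[
-\tr(JB)=\tr\bigl(P_1(P_2J-JP_2)\bigr)=\tr(P_1^2)+\tr((JP_1)^2)\,.
\]
Replacing $X$ by $JX$ leaves $W$ unchanged and gives the same identity for $P_2$. Therefore
\[
-\tr C-2\tr(JB)=\sum_j\bigl(|P_j|^2+\tr(P_j^2)\bigr)\geq2\sum_j\tr(P_j^2)\,.
\]
Finally, $\sum a_k$ is the trace of $\frac12({\rm Id}-iJ)(C+iB)$. Taking real parts, $2\sum a_k=\tr C+\tr(JB)$. Since $\tr C=\sum(a_k+b_k)$, the left-hand side above equals $\sum(b_k-3a_k)$.
\end{proof}

\begin{prop}\label{nilpotent}
A $J$-solvable, completely solvable SKT Lie algebra $\g$ is nilpotent.
\end{prop}

\begin{proof}
Let $\g\neq0$. By induction on the dimension, the proper ideal $\g'+J\g'$ is nilpotent, so all weights of $\g$ vanish on it. Take an adapted pair $(\f t,E)$ for $\g$ and apply \eqref{move} with $\f r=\g$ and $F=0$. We get $\f q=\Ad_x\g^{1,0}$ with $x\in G$. After replacing $\f t$ by $\Ad_x^{-1}\f t$, the subalgebra $\g^{1,0}$ is graded. The weights are real, so every weight space is $J$-invariant.

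Suppose that $\g$ is not nilpotent. Choose a weight $\lambda\neq0$ such that $2\lambda$ is not a weight. Then $V=\g\cap\g_\lambda$ is a $J$-invariant abelian ideal of the $J$-invariant subalgebra $\f t+V$. For $X\in\f t$ we have $J[JX,X]\in\g'+J\g'$, so all $a_k$ and $b_k$ in Lemma \ref{trace} vanish. The lemma gives $\lambda(X)^2\leq0$. Hence $\lambda=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Part (1) follows from Proposition \ref{nilpotent}, applied to $\f r=\Rad(\g)$, and from \cite{AN}. In part (2), $\f s\simeq\f{aff}(\R)^d$ by \eqref{affquot}, because $\f{aff}(\C)$ is not completely solvable. Since $\f r$ is nilpotent, all weights vanish on it, and the eigenvalues of $\ad_{H_j}$ do not depend on the lift $H_j$.

{\bf Step 1}. We show that $1\notin\Spec(\ad_{H_j}|_{\f r})$. Passing to the preimage of the $j$-th factor, we may assume $d=1$. The weights of $\g$ vanish on the hyperplane $\f r+\g'$, and we identify them with their values on $H_1$.

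Let $(\f t,E)$ be an adapted pair for $\g$. The element $E$ projects into $\f s'$, which has weight $1$, so there is a real $F\in\g_1$ with $F-E\in\f r$. Let $\f u_\C$ be the sum of the $\g_k$ over the integers $k\geq0$, and let $\f v_\C$ be the sum of the other weight spaces. Since $\g_{-1}=0$, both are preserved by $\ad_F$. By \eqref{move}, $\Ad_x\g^{1,0}=e^{i\ad_F}\f q$ is then the sum of its intersections with $\f u_\C$ and $\f v_\C$. After replacing $\f t$ by $\Ad_x^{-1}\f t$, the subalgebra $\f u$ is therefore $J$-invariant. It projects onto $\f s$.

The centre $V$ of the nilpotent SKT Lie algebra $\f u\cap\f r$ is a $J$-invariant abelian ideal of $\f u$. Apply Lemma \ref{trace} to a lift $X\in\f u$ of $X_1$. Here $W-X\in\f u\cap\f r$, so $\ad_{JW}=\ad_{JX}$ on $V$, and
\[
\sum_k(b_k-3a_k)\geq2\sum_k(a_k^2+b_k^2)\,.
\]
The $a_k$ and $b_k$ are non-negative integers, so they all vanish. The positive weight spaces of $\f u\cap\f r$ thus form an ideal of this nilpotent Lie algebra which meets its centre trivially. Such an ideal is zero, and in particular $\f r_1=0$.

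{\bf Step 2}. Let $\f e$ be a Lie algebra with a complex structure and a $J$-invariant abelian ideal $V$ such that $\f e/V\simeq\f{aff}(\R)^d$. Suppose that no lift of any $JX_j$ has eigenvalue $1$ or $-1$ on $V$. We show that $V$ has a unique $J$-invariant complement.

Let $\f p=\f p(\f e)$. Its weights vanish on $\f p\cap V$, so they are characters of $\f{aff}(\R)^d$. Let $\alpha_1,\dots,\alpha_d$ be the characters with $\alpha_j(JX_k)=\delta_{jk}$. The non-zero weights of $\f e/V$ and $\Lambda^2(\f e/V)$ are among the $\alpha_j$ and the $\alpha_j+\alpha_k$ with $j\neq k$. None of these, and no $-\alpha_j$, is a weight of $V$. Moreover, $(\f p')_\lambda\subseteq V_\C$ unless $\lambda$ is some $\alpha_j$, in which case $(\f p')_{-\lambda}=0$. Hence
\[
(\f p'')_0=\sum_\lambda[(\f p')_\lambda,(\f p')_{-\lambda}]=0\,.
\]
So $(\f e,V)$ is non-resonant along $\f p$, and Theorem \ref{general} and Lemma \ref{inherit}(1) give the claim.

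{\bf Step 3}. The centre $\f z$ of $\f r$ is a $J$-invariant ideal of $\g$, and $\f r/\f z$ is abelian. By Steps 1 and 2, $\f r/\f z$ has a unique $J$-invariant complement $\f e/\f z$ in $\g/\f z$, and $\f z$ has a unique $J$-invariant complement $\h$ in $\f e$. Then $\g=\h\ltimes\f r$. Any $J$-adapted Levi subalgebra projects onto $\f e/\f z$, so it lies in $\f e$ and equals $\h$.
\end{proof}

Example \ref{inoue} shows that the eigenvalue $-1$ must be excluded. We close by showing that the inclusion $\g'_J\subseteq\Rad(\g)$, which holds for all $2$-step solvable SKT Lie algebras by \cite[Proposition 4.10 and Theorem 4.13]{FG}, can fail in higher step.

\begin{es}\label{ballSKT}
The group $B$ of transformations
\[
(z,w)\mapsto(a^2z+2ia\bar cw+i|c|^2+b,\ aw+c)\,,\qquad a>0\,,\ b\in\R\,,\ c\in\C\,,
\]
acts simply transitively on $\mathcal D=\{\operatorname{Im}z>|w|^2\}$. Set
\[
h=\begin{pmatrix}\operatorname{Im}z&w\\ \bar w&1\end{pmatrix},\qquad M=\begin{pmatrix}a&c\\0&1\end{pmatrix}.
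\]
The matrix $h$ is positive definite on $\mathcal D$, has pluriharmonic entries, and transforms as $h\mapsto MhM^*$. Let $B$ act on row vectors $v\in\C^2$ by $v\mapsto vM^{-1}$. Then $G=B\ltimes(\C^2\oplus\C^2)$ acts simply transitively and holomorphically on $\mathcal D\times\C^2\times\C^2$. The sum of the Bergman metric of $\mathcal D$ and of $dv\,h\,dv^*$ on each copy of $\C^2$ is a $G$-invariant SKT metric.

The Lie algebra $\g$ is completely solvable. It is unimodular, since the dilation $a=e^{t/2}$ has trace $2$ on the Lie algebra of $B$ and trace $-1$ on each $\C^2$. As in Example \ref{ball}, the Lie algebra of $B$ is $J$-semisimple, so it is $\g/\Rad(\g)$. It is $3$-step solvable, whence $\g'_J\not\subseteq\Rad(\g)$ by \eqref{affquot}.
\end{es}

\end{document}
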